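\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{result}{Result}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Geodesic Temperance and Functional Calculus]{Geodesic Temperance and
the Functional Calculus of Pseudodifferential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35S05, 47A60, 42C15}
\keywords{H\"ormander metric, geodesic temperance, functional calculus,
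localized frame, matrix algebra, Gevrey class}

\begin{document}

\begin{abstract}
Geodesic temperance is the hypothesis under which Bony characterized the
operators of the Weyl--H\"ormander calculus by their iterated commutators and
showed that smooth functions of such operators remain in the calculus. We
answer the question whether every H\"ormander metric has this property: it does
for one degree of freedom, and it need not for two or more. For a symplectic
metric we show that the commutator characterization and the smooth functional
calculus are each equivalent to geodesic temperance, so that both fail in
general. In dimension $n\ge2$, the functions that operate on all
Weyl--H\"ormander algebras are exactly those that belong to every Gevrey class
of order $s>1$.

The proofs combine localized frames and weighted matrix algebras with an
extension theorem for metrics.
\end{abstract}

\maketitle

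\section{Introduction}

A functional calculus specifies the functions that can be applied to the
elements of an operator algebra without leaving it. A model case is the matrix
$J$ on $\ell^2(\Z)$ with $(Jc)_k=c_{k-1}+c_{k+1}$. The entries of $f(J)$ are
Fourier coefficients,
\begin{equation}\label{eq:laurent}
 f(J)_{kl}=\frac1{2\pi}\int_{-\pi}^{\pi}f(2\cos y)\,e^{-i(k-l)y}\,dy .
\end{equation}
They decay faster than all powers of $|k-l|$ when $f$ is smooth, whereas decay
like $e^{-c|k-l|^\theta}$ requires Gevrey regularity. What matters is how the
prescribed off-diagonal decay compares with the number of steps between two
indices.

The same comparison occurs for pseudodifferential operators. An operator with
symbol in $S^0_{0,0}$ has a rapidly decaying matrix with respect to a Gabor
frame, and this class is stable under smooth functions of self-adjoint
elements. In the Weyl--H\"ormander calculus \cite{Ho,Le} the wave packets change
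their shape from point to point, as dictated by a metric $g$ on the phase space
$\R^{2n}$. Suppose for the moment that $g$ is symplectic. Then the off-diagonal
decay of an operator in the algebra $\Op S(1,g)$ is measured by $g_X(X-Y)$,
whereas the number of steps from $X$ to $Y$ is measured by the geodesic
distance. The metric is \emph{geodesically temperate} when the first quantity is
polynomially bounded in terms of the second.

For geodesically temperate metrics, Bony \cite{Bo97,Bo13} proved that
pseudodifferential operators are characterized by the boundedness of their
iterated commutators, and he deduced a functional calculus. The hypothesis has
been verified for the calculi in common use. To our knowledge, it has remained
open whether it follows from H\"ormander's axioms, and whether these conclusions
can fail without it. The answer to the first question depends on the dimension.

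\begin{result}\label{res1}
Every H\"ormander metric on $\R^2$ is geodesically temperate. For each $n\ge2$
there is a symplectic H\"ormander metric on $\R^{2n}$ that is not geodesically
temperate.
\end{result}

The answer to the second question is that the hypothesis is exactly the right
one for symplectic metrics.

\begin{result}\label{res2}
For a symplectic H\"ormander metric $g$ the following are equivalent: $g$ is
geodesically temperate; $\Op S(1,g)$ is characterized by iterated commutators;
$f(A)\in\Op S(1,g)$ for all $f\in C^\infty(\R)$ and all self-adjoint
$A\in\Op S(1,g)$.
\end{result}

Thus there is no smooth functional calculus for general H\"ormander metrics. We
determine what takes its place.

\begin{result}\label{res3}
Let $n\ge2$. A continuous function operates on $\Op S(1,g)$ for every
H\"ormander metric $g$ on $\R^{2n}$ if and only if it belongs to every Gevrey
class of order $s>1$.
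\end{result}

This class contains non-zero functions with compact support, so spectral
cut-offs are always available. The precise statements are
Theorems~\ref{th:main}, \ref{th:one}, \ref{th:example} and \ref{th:universal}.

\vspace{3mm}

\textbf{Background.} The characterization of pseudodifferential operators by
commutators goes back to Beals \cite{Be}. Bony and Chemin \cite{BC} developed
the Sobolev spaces of the Weyl--H\"ormander calculus and obtained a functional
calculus under a reinforced temperance condition. The closest earlier work is
Bony's article \cite{Bo13}, which contains the implications from geodesic
temperance to the other two properties in Result~\ref{res2}, as well as
sufficient conditions that cover the Beals--Fefferman calculus. See also
\cite[Section~2.6]{Le}. Geodesic temperance has since served as a hypothesis in
the study of the $H_\infty$-calculus \cite{BSS} and of Fredholm operators
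\cite{PP1}.

\vspace{3mm}

\textbf{Localized frames.} Our treatment of operators follows the proof of the
lifting theorem for frame multipliers by Balazs and Gr\"ochenig \cite{BG}. They
replace an operator by its Galerkin matrix with respect to a localized frame,
compensate for the redundancy by adding a complementary projection (as in
\cite{GPT}), and conjugate with a diagonal weight. In this way a property that
is known on a single Hilbert space spreads to a whole scale of weighted spaces.
We apply this scheme to the group $e^{itA}$, with unitarity in the role that
coercivity plays in \cite{BG}. We also use it in the opposite direction. The
functional calculus of the matrix algebra yields a localized orthonormal system,
and this system transplants matrices like $J$ into $\Op S(1,g)$. The metrics
themselves come from a separate geometric argument.

\vspace{3mm}

\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes the notation
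and collects elementary facts about H\"ormander metrics. In
Section~\ref{sec:frames} we construct the matrix algebra and the frame that
belong to a symplectic metric. Section~\ref{sec:calculus} contains the main
theorem on the functional calculus. In Section~\ref{sec:metrics} we treat one
degree of freedom, construct the counterexamples, and derive Result~\ref{res3}.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $W=\R^{2n}$ for the phase space, $\sigma$ for its symplectic form, and
$(\ad B)A=[B,A]$. The letters $C,c$ denote positive constants that may change
from line to line. The Schwartz space $\cS=\cS(\R^n)$ carries the norms
$p_k(f)=\sum_{|\alpha|+|\alpha'|\le k}\|x^\alpha\partial^{\alpha'}f\|_2$.

\subsection{Weyl Operators}
The Weyl operator with symbol $a\in\cS'(W)$ is
$$
a^wf(x)=(2\pi)^{-n}\iint e^{i(x-y)\cdot\xi}\,
a\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi .
$$
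For every affine symplectic map $\chi$ there is a unitary operator $U$, which is
an automorphism of $\cS$, such that $U^*a^wU=(a\circ\chi)^w$ for all $a$
\cite[Thm.~18.5.9]{Ho}. For every $T\in W$ there is a real linear form $L_T$
such that
\begin{equation}\label{eq:deriv}
 (\partial_Ta)^w=i[L_T^w,a^w].
\end{equation}

An operator is \emph{regularizing} if its symbol is in $\cS(W)$, or
equivalently, if its matrix in the Hermite basis decays rapidly in both indices.
Both descriptions give the same bounded sets. A bounded set of regularizing
operators maps the unit ball of $L^2$ into a bounded subset of $\cS$. It remains
bounded if we take adjoints, or if we multiply from the left by an
equicontinuous family of operators on $\cS$.

\subsection{H\"ormander Metrics}
Let $X\mapsto g_X$ be a Borel family of positive definite quadratic forms on
$W$, and let $g_X^\sigma(T)=\sup_{T'\ne0}\sigma(T,T')^2/g_X(T')$. The notation
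$(g_X/g_Y)^{\pm1}\le C$ stands for $C^{-1}g_Y\le g_X\le Cg_Y$. We call $g$ a
\emph{H\"ormander metric} if there are constants $c_0,C_0,N_0>0$ such that for
all $X,Y\in W$:
\begin{enumerate}
\item[(H1)] $g_X(X-Y)\le c_0$ implies $(g_X/g_Y)^{\pm1}\le C_0$;
\item[(H2)] $g_X\le g_X^\sigma$;
\item[(H3)] $(g_X/g_Y)^{\pm1}\le C_0\,(1+g_X^\sigma(X-Y))^{N_0}$.
\end{enumerate}
The metric is \emph{symplectic} if $g=g^\sigma$. In this case (H1) follows from
(H3). For a positive function $m$, the class $S(m,g)$ consists of all
$a\in C^\infty(W)$ with
\begin{equation}\label{eq:symbol}
 |\partial_{T_1}\cdots\partial_{T_j}a(X)|\le C_j\,m(X)\prod_{i=1}^jg_X(T_i)^{1/2},
 \qquad j\ge0 .
\end{equation}
The best constants $C_j$ are the seminorms of $a$, and $\Op S(m,g)$ is the set
of the corresponding Weyl operators. The operators in $\Op S(1,g)$ are bounded
on $L^2$ \cite[Thm.~18.6.3]{Ho}.

For each $X$ there are linear symplectic coordinates in which
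\begin{equation}\label{eq:williamson}
 g_X=\sum_j\lambda_j^{-1}(dx_j^2+d\xi_j^2),\qquad
 g_X^\sigma=\sum_j\lambda_j(dx_j^2+d\xi_j^2),\qquad\lambda_j\ge1 .
\end{equation}
The geometric mean $g_X^\#$ of these two forms is the Euclidean form in the same
coordinates. Thus $g^\#$ is symplectic and $g\le g^\#$. Throughout the paper we
write
$$
q=g^\#,\qquad |T|_X=q_X(T)^{1/2},
$$
and $r(X,Y)$ denotes the geodesic distance of $q$, the infimum of the lengths of
piecewise $C^1$ curves from $X$ to $Y$.

\begin{definition}[\cite{Bo13}]
A H\"ormander metric $g$ is \emph{geodesically temperate} if
$(g_X/g_Y)^{\pm1}\le C(1+r(X,Y))^{C}$ for some $C$ and all $X,Y\in W$.
\end{definition}

The next lemma is known \cite{To}. We include the short proof.

\begin{lemma}\label{lem:sharp}
We have $(g_X/g_Y)^{\pm1}\le C(1+|X-Y|_X)^C$, and $q$ is a H\"ormander metric.
\end{lemma}

\begin{proof}
Let $R=q_X(Y-X)$. Write $Y-X=T'+T''$, where $T'$ consists of those coordinates
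in \eqref{eq:williamson} for which $\lambda_j\ge R/c_0$. Then $g_X(T')\le c_0$
and $g_X^\sigma(T'')\le R^2/c_0$. For $Z=X+T'$, condition (H1) gives
$(g_X/g_Z)^{\pm1}\le C_0$, hence $g_Z^\sigma(Y-Z)\le C_0R^2/c_0$. Now apply (H3)
to $Z$ and $Y$. Finally, the geometric mean is monotone and homogeneous, so
$(g_X/g_Y)^{\pm1}\le L$ implies $(q_X/q_Y)^{\pm1}\le L$.
\end{proof}

\subsection{Distances and Chains}
Given $X,Y$, choose linear coordinates in which $q_X=\sum t_j^2$ and
$q_Y=\sum\lambda_jt_j^2$, and set $q_X\wedge q_Y=\sum\min(1,\lambda_j)t_j^2$.
We use the three quantities
\begin{align*}
 \tau(X,Y)&=\Big(\sum_j\log^2\lambda_j\Big)^{1/2},\\
 \kappa(X,Y)&=(q_X\wedge q_Y)(X-Y)^{1/2},\\
 \delta(X,Y)&=e+\max\{|X-Y|_X,|X-Y|_Y\}.
\end{align*}
The first is the Riemannian distance between $q_X$ and $q_Y$ in the cone of
positive definite forms. The second is a variant of the distance function of
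\cite{BC}. We have $(q_X/q_Y)^{\pm1}\le e^{\tau(X,Y)}$, and by
Lemma~\ref{lem:sharp} we may fix $N\ge1$ such that
\begin{equation}\label{eq:temp}
 \tau(X,Y)\le N\log(e+|X-Y|_X)\qquad\text{for all }X,Y\in W .
\end{equation}
A \emph{chain} is a finite sequence $X_0,\dots,X_m$ in $W$. It is a \emph{unit
chain} if $|X_i-X_{i-1}|_{X_{i-1}}\le1$ for all $i$.

\begin{lemma}\label{lem:geom}
{\rm(a)} $\tau\le2N\log(e+\kappa)$ and $\delta\le(e+\kappa)^{N+1}$.

{\rm(b)} $r\le\delta^{N+1}$, and any two points $X,Y$ are joined by a unit chain
with at most $C(1+r(X,Y))$ steps.

{\rm(c)} The following are equivalent: $g$ is geodesically temperate; $q$ is
geodesically temperate; $\delta\le C(1+r)^C$ for some $C$.
\end{lemma}

\begin{proof}
(a) Write $Y-X=T'+T''$, where $T'$ consists of the coordinates with
$\lambda_j\ge1$. Then $|T'|_X^2+|T''|_Y^2=\kappa^2$. Apply \eqref{eq:temp} to
the pairs $X,Z$ and $Y,Z$ with $Z=X+T'$, and use the triangle inequality for
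$\tau$. The second estimate follows, since
$q_X,q_Y\le e^\tau\,q_X\wedge q_Y$.

(b) By \eqref{eq:temp}, the segment $[X,Y]$ has length at most
$\delta^{N/2+1}$. For the chain, follow a curve of length at most $r(X,Y)+1$,
and stop whenever it reaches the unit sphere of $q_{X_i}$ about the previous
stop $X_i$. By \eqref{eq:temp}, each completed step uses up a length of at least
$(e+1)^{-N/2}$.

(c) The first statement implies the second by the monotonicity of the geometric
mean. Assume the second, and take a unit chain from $X$ to $Y$ as in (b), with
$m$ steps. Then $r(X,X_i)\le Cm$, so every step has length at most $Cm^C$ with
respect to $q_X$. The same holds for $q_Y$, and the third statement follows.
The third implies the first by Lemma~\ref{lem:sharp}.
\end{proof}

\subsection{Gevrey Classes}
For $s>1$, the class $\cG^s$ consists of all $f\in C^\infty(\R)$ that satisfy
$|f^{(k)}|\le C^{k+1}(k!)^s$ on compact sets. We need the following standard
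facts \cite{Ro}. The class is an algebra, contains cut-off functions, and is
locally invariant under analytic changes of variable. A compactly supported
$f\in\cG^{1/\theta}$ satisfies $|\hat f(t)|\le Ce^{-c|t|^\theta}$. Conversely, a
continuous periodic function whose Fourier coefficients decay at this rate
belongs to $\cG^{1/\theta}$.

\section{Localized Frames for a Symplectic Metric}\label{sec:frames}

\subsection{Gauges}
The function $\delta$ is not submultiplicative in general. Before we can use it
as a weight for a matrix algebra, we have to express it through a true distance.

\begin{definition}
A \emph{gauge} for $q$ consists of a distance $d$ on $W$ and one of the
functions $\phi(t)=\log(1+t)$ or $\phi(t)=t^\beta$ with $0<\beta<1$, such that
$\omega=e^{\phi(d)}$ satisfies $\omega\le C\delta^C$ and $\delta\le C\omega^C$.
\end{definition}

Since $\phi$ is subadditive, $\omega(X,Z)\le\omega(X,Y)\,\omega(Y,Z)$. By
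Lemma~\ref{lem:geom}, a geodesically temperate metric has the gauge $d=r$,
$\phi(t)=\log(1+t)$. A gauge of the second kind always exists. The mechanism is
familiar from the theory of snowflake metrics \cite{TW}: a space in which every
chain must make a definite detour is a snowflake.

\begin{proposition}\label{prop:gauge}
The metric $q$ has a gauge with $\phi(t)=t^\beta$, where
$\beta=1-\frac12\log_2(1+N^{-2})\in[\frac12,1)$.
\end{proposition}

\begin{proof}
For a chain with $m\ge1$ steps let $\delta_i=\delta(X_{i-1},X_i)$ and
$S=\sum_i(\log\delta_i)^{1/\beta}$. Since $S\ge m$ and $\log m\le m^{1/2}$, we
have $\sum_i\delta_i\le e^{2S^\beta}$. We show by induction on $m$ that
\begin{equation}\label{eq:snow}
 \tau:=\tau(X_0,X_m)\le8NS^\beta .
\end{equation}

The cone of positive definite forms is a CAT(0) space \cite[Thm.~II.10.39]{BH}.
In coordinates with $q_{X_0}=\sum t_j^2$ and $q_{X_m}=\sum\lambda_jt_j^2$, the
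geodesic between these forms is $q_v=\sum\lambda_j^vt_j^2$, $0\le v\le1$. In
particular $q_{X_0}\wedge q_{X_m}\le q_v$. Let $h$ be the largest distance of a
form $q_{X_i}$ from this geodesic. Then $q_{X_0}\wedge q_{X_m}\le e^hq_{X_i}$
for all $i$, and therefore
$e+\kappa(X_0,X_m)\le e^{h/2}\sum_i\delta_i$. Lemma~\ref{lem:geom}(a) yields
$$
\tau\le Nh+4NS^\beta .
$$
If $h\le\tau/(2N)$, this proves \eqref{eq:snow}.

Otherwise $h$ is attained at an index $0<i<m$. Let $a=\tau(X_0,X_i)$ and
$b=\tau(X_i,X_m)$. The CAT(0) inequality with $v=a/(a+b)$ gives
$$
h^2\le(1-v)a^2+vb^2-v(1-v)\tau^2
=ab\Big(1-\frac{\tau^2}{(a+b)^2}\Big)\le\frac{(a+b)^2-\tau^2}4 .
$$
Hence $a+b\ge(1+N^{-2})^{1/2}\tau=2^{1-\beta}\tau$. Split $S=S_1+S_2$ at the
index $i$. By the induction hypothesis and concavity,
$a+b\le8N(S_1^\beta+S_2^\beta)\le8N\,2^{1-\beta}S^\beta$. This proves
\eqref{eq:snow}.

We apply \eqref{eq:snow} to the initial parts of the chain and obtain
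$$
e+|X_m-X_0|_{X_0}\le\sum_ie^{\tau(X_0,X_i)/2}\delta_i\le e^{6NS^\beta}.
$$
By symmetry, $\log\delta(X_0,X_m)\le6NS^\beta$. For $X\ne Y$ let $d(X,Y)$ be the
infimum of $S$ over all chains from $X$ to $Y$. This is a distance, and
$d^\beta\le\log\delta\le1+6Nd^\beta$.
\end{proof}

For the rest of this section we fix a gauge of either kind.

\subsection{Matrix Algebras}
A countable family $(Y_i)$ in $W$ is \emph{relatively separated} if for some
$s_0$
\begin{equation}\label{eq:relsep}
 \sup_{X\in W}\sum_i\omega(X,Y_i)^{-s_0}<\infty .
\end{equation}
Let $\Gamma$ be a relatively separated set and $\mathcal K$ a Hilbert space. The
algebra $\cA$ consists of all matrices $M=(M_{\gamma\nu})_{\gamma,\nu\in\Gamma}$
with entries in $\mathcal B(\mathcal K)$ such that
$$
\|M\|_s=\sup_{\gamma,\nu}\,\omega(\gamma,\nu)^s\|M_{\gamma\nu}\|<\infty
\qquad\text{for all }s>0 .
$$
By Schur's test these matrices are bounded on $\ell^2(\Gamma;\mathcal K)$. As in
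\cite{BG} we write $M^\mu=\operatorname{diag}(\mu)\,M\operatorname{diag}(1/\mu)$
for a weight $\mu$ on $\Gamma$.

The next estimate is of Combes--Thomas type \cite{CT}. The weight is flattened
on a scale that depends on the time. Deriving a functional calculus from the
growth of $e^{itM}$ is Dixmier's method \cite{Di}.

\begin{proposition}\label{prop:matrix}
Let $M\in\cA$, and assume that $\|e^{itM}\|\le K$ on $\ell^2(\Gamma;\mathcal K)$
for all $t\in\R$. Then for every $s>0$
$$
\|e^{itM}\|_s\le C_s\,e^{C_s\phi(|t|)}\qquad\text{for all }t\in\R .
$$
\end{proposition}

\begin{proof}
Fix $\gamma_0,\nu_0\in\Gamma$, put $R=1+|t|$, and define the bounded weight
$$
\mu(\gamma)=\exp\Big(s\,\phi\big(R+\min\{d(\gamma,\nu_0),d(\gamma_0,\nu_0)\}\big)\Big).
$$
The concavity of $\phi$ implies
$$
|\log\mu(\gamma)-\log\mu(\nu)|\le
s\min\{\phi(d(\gamma,\nu)),\ \phi'(R)\,d(\gamma,\nu)\}.
$$
Since $|e^x-1|\le|x|e^{|x|}$ and $d\le C\omega$, we obtain
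$$
\Big|\frac{\mu(\gamma)}{\mu(\nu)}-1\Big|\le Cs\,\phi'(R)\,\omega(\gamma,\nu)^{s+1}.
$$
Schur's test gives $\|M^\mu-M\|\le C_s\phi'(R)\le C_s\phi(R)/R$, with $C_s$
independent of $t,\gamma_0,\nu_0$. By Duhamel's formula and Gronwall's lemma,
$$
\|(e^{itM})^\mu\|=\|e^{itM^\mu}\|\le Ke^{K|t|\,\|M^\mu-M\|}\le Ke^{KC_s\phi(R)} .
$$
Now consider the entry at $(\gamma_0,\nu_0)$. The claim follows from
$\mu(\gamma_0)/\mu(\nu_0)\ge\omega(\gamma_0,\nu_0)^se^{-s\phi(R)}$ and
$\phi(R)\le\phi(1)+\phi(|t|)$.
\end{proof}

\subsection{Wave Packets}
For each $X\in W$ choose an affine symplectic map $\chi_X$ with $\chi_X(0)=X$
and $|\chi_X(Z)-X|_X=|Z|$. Let $U_X$ be a corresponding unitary operator. For
$f\in\cS$, the function $U_Xf$ is a wave packet at $X$ with the shape of $q_X$.

\begin{lemma}\label{lem:packets}
Given $k$ and $s$, there are $l$ and $C$ such that for all $X,Y\in W$ and
$f,h\in\cS$:
\begin{enumerate}
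\item[(a)] $p_k(U_Y^*U_Xf)\le C_k\,\omega(X,Y)^{C_k}p_k(f)$;
\item[(b)] $|\ip{U_Xf}{U_Yh}|\le C\,\omega(X,Y)^{-s}p_l(f)\,p_l(h)$;
\item[(c)] $p_k(R\,U_Y^*U_Xf)\le C\,\omega(X,Y)^{-s}p_l(f)$, uniformly for $R$
in a given bounded set of regularizing operators.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conjugation by $U_Y^*U_X$ composes symbols with the affine map
$\chi_Y^{-1}\circ\chi_X$. By \eqref{eq:temp}, the coefficients of this map are
bounded by $\delta(X,Y)^N$.

(b) Let $X\ne Y$ and $\kappa=\kappa(X,Y)$. There is a linear form $L$ with
$L(Y-X)=1$ and $|L(T)|\le\kappa^{-1}(q_X\wedge q_Y)(T)^{1/2}$. Put
$L_1(Z)=L(Z-X)$ and $L_2(Z)=L(Y-Z)$. Then $L_1^w+L_2^w=I$, and
$L_1\circ\chi_X$ and $L_2\circ\chi_Y$ are linear forms of Euclidean norm at most
$1/\kappa$. Therefore
$$
|\ip{U_Xf}{U_Yh}|=\Big|\sum_{j=0}^l\binom lj
\ip{(L_1^w)^jU_Xf}{(L_2^w)^{l-j}U_Yh}\Big|\le C_l\kappa^{-l}p_l(f)p_l(h).
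$$
Combine this with the Cauchy--Schwarz inequality and Lemma~\ref{lem:geom}(a).

(c) Apply (b) to $h=(x^\alpha\partial^{\alpha'}R)^*v$ with $\|v\|_2\le1$. These
functions form a bounded subset of $\cS$.
\end{proof}

A \emph{weight} is a positive function with $m(X)\le K\omega(X,Y)^Km(Y)$ for
some $K$. We say that a linear operator $A:\cS\to\cS$ has \emph{order} $m$ if
for every $k$ there are $l$ and $C$ such that
\begin{equation}\label{eq:order}
 p_k(U_X^*AU_Xf)\le C\,m(X)\,p_l(f)\qquad\text{for all }X\in W,\ f\in\cS .
\end{equation}
Under composition the orders multiply. If $A$ has order $1$, then
Lemma~\ref{lem:packets}(b) gives
\begin{equation}\label{eq:almostdiag}
 |\ip{AU_Xf}{U_Yh}|\le C_s\,\omega(X,Y)^{-s}\qquad\text{for all }s>0,
\end{equation}
uniformly for $f,h$ in bounded subsets of $\cS$.

By \cite[Lemma~18.4.4]{Ho} there are $0<\varepsilon\le1$ and a countable set
$\Gamma$ with the following properties. The balls
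$B_\gamma=\{Z:|Z-\gamma|_\gamma<\varepsilon\}$, $\gamma\in\Gamma$, have bounded
overlap, and there are non-negative functions
$\varphi_\gamma\in C_c^\infty(B_\gamma)$, bounded in $S(1,q)$, with
$\sum_\gamma\varphi_\gamma=1$. All these balls have the same volume, and
$1+|Z-X|_X\le2\delta(X,\gamma)^N$ for $Z\in B_\gamma$. Hence
$$
\sum_\gamma\delta(X,\gamma)^{-N(2n+1)}\le C\int_W(1+|Z-X|_X)^{-2n-1}\,dZ .
$$
The integral does not depend on $X$, so $\Gamma$ is relatively separated.

Descriptions of symbol classes by confined symbols or by almost diagonalization
can be found in \cite{BC,PP2,Ta}. We need the following version, with control of
the constants.

\begin{proposition}\label{prop:order}
Let $m$ be a weight with constant $K$.

{\rm(a)} Let $(Y_i)$ be relatively separated and $(R_i)$ a bounded family of
regularizing operators. Then $\sum_im(Y_i)U_{Y_i}R_iU_{Y_i}^*$ converges
pointwise on $\cS$ to an operator of order $m$ that belongs to $\Op S(m,q)$.

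{\rm(b)} An operator has order $m$ if and only if it belongs to $\Op S(m,q)$.

In {\rm(b)}, the numbers $l,C$ of \eqref{eq:order} depend only on $k,q,K$ and
finitely many seminorms of the symbol. Conversely, for every $j$ there is $k$
such that \eqref{eq:order} for this $k$ bounds the $j$-th seminorm of the symbol
by $C'C$, where $C'$ depends only on $j,l,q,K$.
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:packets}(a) and (c), for every $s$,
$$
m(Y_i)\,p_k(U_X^*U_{Y_i}R_iU_{Y_i}^*U_Xf)\le C\,m(X)\,\omega(X,Y_i)^{K+C_k-s}p_l(f).
$$
For large $s$ we can sum over $i$, and \eqref{eq:order} follows. The symbol of
$U_{Y_i}R_iU_{Y_i}^*$ is $a_i\circ\chi_{Y_i}^{-1}$ with $(a_i)$ bounded in
$\cS(W)$. Its derivative at $X$ in the directions $T_1,\dots,T_j$ is bounded by
$$
C_s(e+|X-Y_i|_{Y_i})^{-s}\,|T_1|_{Y_i}\cdots|T_j|_{Y_i}
$$
for every $s$. By \eqref{eq:temp} and Lemma~\ref{lem:geom}(a), it is then also
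bounded by $C_s\,\omega(X,Y_i)^{-s}|T_1|_X\cdots|T_j|_X$ for every $s$. So the
series of symbols converges in $C^\infty(W)$ to an element of $S(m,q)$. It also
converges in $\cS'(W)$, because $m$ grows at most polynomially.

(b) Let $a\in S(m,q)$. The functions
$m(\gamma)^{-1}(a\varphi_\gamma)\circ\chi_\gamma$ are supported in the unit ball
and bounded in $C^\infty$. By (a), the operator
$a^w=\sum_\gamma(a\varphi_\gamma)^w$ has order $m$. In particular,
\begin{equation}\label{eq:resolution}
 f=\sum_\gamma U_\gamma R_\gamma U_\gamma^*f\quad\text{in }\cS,
 \qquad\text{where }R_\gamma=(\varphi_\gamma\circ\chi_\gamma)^w .
\end{equation}
Conversely, let $A$ have order $m$. Then
$R_\gamma'=m(\gamma)^{-1}U_\gamma^*AU_\gamma R_\gamma$ is a bounded family of
regularizing operators, and
$A=\sum_\gamma m(\gamma)U_\gamma R_\gamma'U_\gamma^*$ by \eqref{eq:resolution}.
Thus (a) applies.

Each estimate in this proof involves finitely many seminorms, and $m$ enters
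only through $K$. Moreover, \eqref{eq:order} for a single $k$ bounds the Hermite
matrix of $R_\gamma'$ by $C'C(1+|\alpha|)^{-k/2}(1+|\alpha'|)^{-k/2}$. This
gives the last two assertions.
\end{proof}

\subsection{Galerkin Matrices}
To turn \eqref{eq:resolution} into a frame expansion, we factor $R_\gamma$ in
the manner of Dixmier and Malliavin \cite{DM}. Let $R_\gamma(\alpha,\alpha')$ be
its Hermite matrix, and let $E$ be the diagonal operator with entries
$$
\epsilon_\alpha=\sup_{\gamma,\alpha'}|R_\gamma(\alpha,\alpha')|^{1/2}.
$$
Define $F_\gamma(\alpha,\alpha')=R_\gamma(\alpha,\alpha')/\epsilon_\alpha$, with
$0/0=0$. Then $R_\gamma=EF_\gamma$ and
$|F_\gamma(\alpha,\alpha')|\le|R_\gamma(\alpha,\alpha')|^{1/2}$. So $E$ and the
$F_\gamma$ form a bounded set of regularizing operators. With
$\mathcal K=L^2(\R^n)$, the analysis and synthesis operators are
$$
\sC f=(F_\gamma U_\gamma^*f)_{\gamma\in\Gamma},\qquad
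\sD u=\sum_{\gamma\in\Gamma}U_\gamma Eu_\gamma .
$$

\begin{lemma}\label{lem:frame}
The operators $\sC:L^2\to\ell^2(\Gamma;L^2)$ and
$\sD:\ell^2(\Gamma;L^2)\to L^2$ are bounded, and $\sD\sC=I$. If
$A\in\Op S(1,q)$, then its Galerkin matrix $\sC A\sD$ belongs to $\cA$.
\end{lemma}

\begin{proof}
The entries of the three matrices $\sC\sC^*$, $\sD^*\sD$ and $\sC A\sD$ have the
form $R\,U_\gamma^*U_\nu R'$, with $R,R'$ in a bounded set of regularizing
operators. For the third matrix, $R'=U_\nu^*AU_\nu E$. By
Lemma~\ref{lem:packets}(c) all three are in $\cA$. Hence $\sC$ and $\sD$ are
bounded, and $\sD\sC=I$ follows from \eqref{eq:resolution}.
\end{proof}

\section{The Functional Calculus}\label{sec:calculus}

A continuous function $f$ on $\R$ \emph{operates} on $\Op S(1,g)$ if
$f(a^w)\in\Op S(1,g)$ for every real-valued $a\in S(1,g)$.

For a symplectic metric $q$, Bony's class $S^+(q)$ consists of the smooth
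functions $b$ that satisfy \eqref{eq:symbol} with $m=1$ for all $j\ge1$. Such a
function belongs to $S(m,q)$ for the weight $m=1+r(0,\cdot)$. Hence $b^w$ acts
continuously on $\cS$ and on $\cS'$, and its commutators with bounded operators
are defined as maps from $\cS$ to $\cS'$.

\begin{theorem}[Functional calculus and geodesic temperance]\label{th:main}
Let $g$ be a H\"ormander metric.

{\rm(a)} There is $\beta<1$ such that all functions in $\cG^{1/\theta}$ with
$\beta<\theta<1$ operate on $\Op S(1,g)$.

{\rm(b)} If $g$ is geodesically temperate, then all smooth functions operate on
$\Op S(1,g)$.

{\rm(c)} If $g$ is symplectic, then the following are equivalent.
\begin{enumerate}
\item[(i)] The metric $g$ is geodesically temperate.
\item[(ii)] A bounded operator $A$ on $L^2$ belongs to $\Op S(1,g)$ if and only
if all commutators $\ad b_1^w\cdots\ad b_j^w\,A$ with $b_1,\dots,b_j\in S^+(g)$
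are bounded on $L^2$.
\item[(iii)] All smooth functions operate on $\Op S(1,g)$.
\end{enumerate}
\end{theorem}

Part (b) and the implication from (i) to (ii) are due to Bony \cite{Bo13}. We
quote this implication and prove all other statements, including (b). The two
main steps are an upper bound for the unitary group and a construction that
gives a lower bound.

\subsection{Growth of the Unitary Group}

\begin{proposition}\label{prop:group}
Let $(d,\phi)$ be a gauge for $q=g^\#$. Let $a\in S(1,g)$ be real-valued and
$A=a^w$. Then $e^{itA}=b_t^w$ with $b_t\in S(1,g)$, and the $j$-th seminorm of
$b_t$ is at most $C_je^{C_j\phi(|t|)}$.
\end{proposition}

\begin{proof}
(i) \emph{The completed Galerkin matrix.} Since $g\le q$, we have
$A\in\Op S(1,q)$. Thus $M=\sC A\sD$ is in $\cA$. From $\sD\sC=I$ we obtain
$M^k=\sC A^k\sD$ for $k\ge1$, and therefore
\begin{equation}\label{eq:completed}
 e^{itM}=\sC e^{itA}\sD+(I-\sC\sD),\qquad e^{itA}=\sD e^{itM}\sC .
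\end{equation}
As $e^{itA}$ is unitary, the first identity shows that $e^{itM}$ is uniformly
bounded. So Proposition~\ref{prop:matrix} applies to $M$.

(ii) \emph{Estimates for the metric $q$.} The second identity in
\eqref{eq:completed} gives
$$
U_X^*e^{itA}U_Xf=\sum_{\gamma,\nu}U_X^*U_\gamma E\,(e^{itM})_{\gamma\nu}\,
F_\nu U_\nu^*U_Xf .
$$
By Lemma~\ref{lem:packets}, the norm $p_k$ of a term is at most
$$
C\,\|e^{itM}\|_s\,\omega(X,\gamma)^{C_k}\,\omega(\gamma,\nu)^{-s}\,
\omega(\nu,X)^{-s}\,p_l(f).
$$
For $s=C_k+2s_0$, the product of the three powers of $\omega$ is at most
$\omega(X,\gamma)^{-s_0}\omega(X,\nu)^{-s_0}$. Summation yields
\begin{equation}\label{eq:grouporder}
 p_k(U_X^*e^{itA}U_Xf)\le Ce^{C\phi(|t|)}p_l(f),
\end{equation}
where $l$ and $C$ do not depend on $X$ or $t$. By
Proposition~\ref{prop:order}, $e^{itA}=b_t^w$ with $b_t\in S(1,q)$.

(iii) \emph{Commutators.} For $f\in\cS$, the map $t\mapsto e^{itA}f$ is smooth
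with values in $L^2$, and its derivatives are locally bounded in $\cS$ by
\eqref{eq:grouporder}. Hence it is smooth with values in $\cS$. For every
continuous operator $B$ on $\cS$ we thus have
$$
[B,e^{itA}]=i\int_0^te^{ivA}[B,A]\,e^{i(t-v)A}\,dv\qquad\text{on }\cS .
$$
We iterate this formula with the Leibniz rule. Up to factors of modulus one,
$\ad B_1\cdots\ad B_j\,e^{itA}$ is a sum of at most $C_j$ integrals, over sets
of measure at most $(1+|t|)^j$, of products
\begin{equation}\label{eq:dyson}
 e^{iv_0A}A_1e^{iv_1A}\cdots A_pe^{iv_pA},\qquad p\le j,\quad|v_i|\le|t| .
\end{equation}
Here $A_1,\dots,A_p$ are iterated commutators of $A$, and each of
$B_1,\dots,B_j$ occurs in them exactly once.

(iv) \emph{Estimates for the metric $g$.} For $T\ne0$ let
$m_T(X)=g_X(T)^{1/2}$. By Lemma~\ref{lem:sharp} these functions are weights with
a common constant $K$. Since $g\le q$, the derivative
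$\partial_{T_1}\cdots\partial_{T_i}a$ belongs to $S(m_{T_1}\cdots m_{T_i},q)$,
with seminorms bounded independently of the vectors.

Choose $B_i=L_{T_i}^w$ in (iii). By \eqref{eq:deriv},
Proposition~\ref{prop:order} and \eqref{eq:grouporder}, each product
\eqref{eq:dyson} has order $m_{T_1}\cdots m_{T_j}$. The constants in
\eqref{eq:order} have the form $Ce^{C\phi(|t|)}$, with $C$ and $l$ independent
of $t$ and of the vectors. Since $1+|t|\le Ce^{\phi(|t|)}$, the same holds for
$(\partial_{T_1}\cdots\partial_{T_j}b_t)^w$. The last assertion of
Proposition~\ref{prop:order}, applied to the seminorm without derivatives, gives
$$
|\partial_{T_1}\cdots\partial_{T_j}b_t(X)|\le
C_je^{C_j\phi(|t|)}\prod_{i=1}^jg_X(T_i)^{1/2}.\qedhere
$$
\end{proof}

\subsection{Transport along Paths}
In this subsection we use the gauge of Proposition~\ref{prop:gauge}. We first
apply L\"owdin's orthonormalization to a sparse system of wave packets.

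\begin{lemma}\label{lem:ons}
There are a set $\Lambda\subseteq\Gamma$ with
$\sup_X\inf_{\lambda\in\Lambda}\omega(X,\lambda)<\infty$ and an orthonormal
family $(e_\lambda)_{\lambda\in\Lambda}$ such that
$\{U_\lambda^*e_\lambda:\lambda\in\Lambda\}$ is bounded in $\cS$.
\end{lemma}

\begin{proof}
Fix $h\in\cS$ with $\|h\|_2=1$ and a large number $L$. Let $\Lambda$ be a
maximal subset of $\Gamma$ such that $\omega(\lambda,\lambda')\ge L$ for
$\lambda\ne\lambda'$. By maximality it has the first property.

By Lemma~\ref{lem:packets}(b), the Gram matrix
$G_{\lambda\lambda'}=\ip{U_{\lambda'}h}{U_\lambda h}$ belongs to the algebra
$\cA$ over $\Lambda$ with scalar entries. Its off-diagonal entries are at most
$CL^{-1}\omega(\lambda,\lambda')^{-s_0}$, with $C$ independent of $L$. So
$\|G-I\|\le1/2$ when $L$ is large.

Choose $\beta<\theta<1$ and a compactly supported $f\in\cG^{1/\theta}$ with
$f(x)=x^{-1/2}$ on $[1/2,3/2]$. By Proposition~\ref{prop:matrix},
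$$
G^{-1/2}=\frac1{2\pi}\int\hat f(t)\,e^{itG}\,dt\in\cA .
$$
The functions
$e_\lambda=\sum_{\lambda'}(G^{-1/2})_{\lambda'\lambda}U_{\lambda'}h$ are
orthonormal, and Lemma~\ref{lem:packets}(a) shows that the functions
$U_\lambda^*e_\lambda$ are bounded in $\cS$.
\end{proof}

We now place on suitable paths in $\Lambda$ the Jacobi matrices that are used
for perfect state transfer in spin chains \cite{CDEL}.

\begin{proposition}\label{prop:transport}
If $q$ is not geodesically temperate, then there are a self-adjoint
$A\in\Op S(1,q)$ and $f\in C^\infty(\R)$ such that $f(A)\notin\Op S(1,q)$.
\end{proposition}

\begin{proof}
(i) \emph{Long paths.} Assign to each $X\in W$ a point $\lambda(X)\in\Lambda$
with $\omega(X,\lambda(X))\le C$. Call two points of $\Lambda$ adjacent if
$\omega(\lambda,\lambda')\le L'$. We choose $L'$ so large that consecutive
points of any unit chain are assigned to adjacent points. A path
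$P=(\lambda_0,\dots,\lambda_m)$ consists of distinct, consecutively adjacent
points. We write $\omega(P)=\omega(\lambda_0,\lambda_m)$, and we call $P$
\emph{$j$-long} if $\omega(P)\ge(m+2)^j$.

By Lemma~\ref{lem:geom}(b), after erasing loops, $\lambda(X)$ and $\lambda(Y)$
are joined by a path with $m\le C(1+r(X,Y))$. If there were no $j$-long path for
some $j$, we would get $\omega\le C(1+r)^j$. This is excluded by
Lemma~\ref{lem:geom}(c). So $j$-long paths exist for every $j$.

They can be chosen to avoid any finite set $F$. Indeed, suppose that a $j'$-long
path $P$ meets $F$. Let $P'$ be its part before the first visit to $F$, and
$P''$ its part after the last visit. With $\omega(\emptyset)=1$ we have
$$
\omega(P)\le C_F\,\omega(P')\,\omega(P''),\qquad C_F=(L')^2\max_{F\times F}\omega .
$$
If $j'\ge2j$ and $2^{j'-2j}\ge C_F$, then $P'$ or $P''$ is $j$-long. By
induction we obtain disjoint paths
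$P_j=(\lambda_{j,0},\dots,\lambda_{j,m_j})$, $j\ge1$, such that $P_j$ is
$j$-long. Necessarily $m_j\ge1$.

(ii) \emph{The operator.} Write $e_{j,k}=e_{\lambda_{j,k}}$ and define
$$
A=\sum_{j\ge1}\sum_{k=1}^{m_j}\frac{\sqrt{k(m_j+1-k)}}{m_j}
\Big(\ip{\cdot}{e_{j,k-1}}e_{j,k}+\ip{\cdot}{e_{j,k}}e_{j,k-1}\Big).
$$
The coefficients are at most $1$. By Lemmas~\ref{lem:ons} and
\ref{lem:packets}(a), each term has the form $U_\lambda RU_\lambda^*$ with
$\lambda=\lambda_{j,k}$ and $R$ in a bounded set of regularizing operators.
Proposition~\ref{prop:order}(a) gives $A\in\Op S(1,q)$. The operator is
self-adjoint, so its symbol is real.

Let $m=m_j$, and let $\mathsf s$ be the matrix that interchanges the two basis
vectors of $\mathbb C^2$. The block of $A$ on $P_j$ is the matrix of
$m^{-1}(\mathsf s_1+\dots+\mathsf s_m)$ in the standard orthonormal basis of the
symmetric tensors in $(\mathbb C^2)^{\otimes m}$, where $\mathsf s_i$ acts on
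the $i$-th factor. Since $e^{i\pi\mathsf s/2}=i\mathsf s$, we find
\begin{equation}\label{eq:transfer}
 e^{it_jA}e_{j,0}=i^{m_j}e_{j,m_j}\qquad\text{for }t_j=\pi m_j/2 .
\end{equation}

(iii) \emph{Conclusion.} Assume that $f(A)\in\Op S(1,q)$ for all smooth $f$. By
\eqref{eq:almostdiag}, the continuous linear functionals
$$
f\mapsto\omega(\lambda,\lambda')\,\ip{f(A)e_\lambda}{e_{\lambda'}},
\qquad\lambda,\lambda'\in\Lambda,
$$
are pointwise bounded on the Fr\'echet space $C^\infty(\R)$. By the uniform
boundedness principle, they are all bounded by one $C^k$-norm on a compact
interval. For $f(x)=e^{it_jx}$, the identity \eqref{eq:transfer} yields
$$
(m_j+2)^j\le\omega(P_j)\le C(1+t_j)^k\le2^kC\,(m_j+2)^k .
$$
This is false for large $j$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $A=a^w$ with $a\in S(1,g)$ real. Since $A$ is bounded, we may multiply $f$
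by a Gevrey cut-off function and assume that $f$ has compact support. Then
\begin{equation}\label{eq:fourier}
 f(A)=\frac1{2\pi}\int\hat f(t)\,e^{itA}\,dt .
\end{equation}
By Proposition~\ref{prop:group}, the symbol $(2\pi)^{-1}\int\hat f(t)b_t\,dt$
belongs to $S(1,g)$ provided that
\begin{equation}\label{eq:integrable}
 \int|\hat f(t)|\,e^{C\phi(|t|)}\,dt<\infty\qquad\text{for all }C .
\end{equation}
For the gauge of Proposition~\ref{prop:gauge}, condition \eqref{eq:integrable}
holds when $f\in\cG^{1/\theta}$ and $\theta>\beta$. This proves (a). If $g$ is
geodesically temperate, we use the gauge with $\phi(t)=\log(1+t)$, and
\eqref{eq:integrable} holds for every smooth $f$. This proves (b).

We turn to (c). The implication from (i) to (ii) is Bony's theorem \cite{Bo13}.
Assume (ii), and let $B_i=b_i^w$ with $b_i\in S^+(g)$. The operators
$A_1,\dots,A_p$ in \eqref{eq:dyson} are then bounded on $L^2$, and hence
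$$
\|\ad B_1\cdots\ad B_j\,e^{itA}\|\le C(1+|t|)^j .
$$
We test \eqref{eq:fourier} against Schwartz functions and see that all iterated
commutators of $f(A)$ are bounded for $f\in C_c^\infty(\R)$. By (ii) again,
$f(A)\in\Op S(1,g)$, which is (iii). Finally, (iii) implies (i) by
Proposition~\ref{prop:transport}.
\end{proof}

\section{Metrics in One and in Several Dimensions}\label{sec:metrics}

It remains to decide which of the two cases in Theorem~\ref{th:main}(c) actually
occur. By Lemma~\ref{lem:geom}(c), it suffices to consider symplectic metrics.

\subsection{One Degree of Freedom}

\begin{theorem}\label{th:one}
Every H\"ormander metric on $\R^2$ is geodesically temperate.
\end{theorem}

\begin{proof}
Join $X$ and $Y$ by a unit chain $X_0,\dots,X_m$ with $1\le m\le C(1+r(X,Y))$.
Choose $i<j$ such that $\tau(X_i,X_j)$ is maximal. All forms $q_Z$ have
determinant one. So there are area-preserving linear coordinates and
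$\lambda\ge1$ such that
$$
q_{X_i}=\lambda t_1^2+\lambda^{-1}t_2^2,\qquad
q_{X_j}=\lambda^{-1}t_1^2+\lambda t_2^2 .
$$
The distance between two forms of determinant one on the plane is an increasing
function of their largest relative eigenvalue. By maximality, every form
$q_{X_l}$ of the chain therefore satisfies $q_{X_l}\le\lambda^2q_{X_i}$ and
$q_{X_l}\le\lambda^2q_{X_j}$.

It follows that both diagonal entries of $q_{X_l}$ are at most $\lambda$. Its
larger eigenvalue is then at most $2\lambda$, and its smaller eigenvalue is at
least $1/(2\lambda)$. Thus
$$
q_{X_i}\wedge q_{X_j}=\lambda^{-1}(t_1^2+t_2^2)\le2q_{X_l}\qquad\text{for all }l .
$$
We sum over the steps between $X_i$ and $X_j$ and obtain
$\kappa(X_i,X_j)\le\sqrt2\,m$. By Lemma~\ref{lem:geom}(a),
$$
\tau(X,Y)\le\tau(X_i,X_j)\le2N\log(e+\sqrt2\,m).
$$
So $q$ is geodesically temperate, and so is $g$ by Lemma~\ref{lem:geom}(c).
\end{proof}

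\subsection{Two or More Degrees of Freedom}

\begin{theorem}\label{th:example}
Let $n\ge2$ and $0<\theta<1$. There are a continuous symplectic H\"ormander
metric $q$ on $\R^{2n}$, points $X_t$, $t\in\Z$, and a vector $T\ne0$ such that
$r(X_0,X_t)\le C|t|$ for all $t$ and
$$
q_{X_t}(T)\ge e^{4t^\theta}q_{X_0}(T)\qquad\text{for infinitely many }t>0 .
$$
In particular, $q$ is not geodesically temperate.
\end{theorem}

We first prescribe the metric along a chain in $\R^4$ and then extend it. List
the coordinates in the order $(x_1,\xi_1,x_2,\xi_2)$, write $X^k$ for the
components of $X$, and set
$$
\ell(u)=(e^{u_1},e^{-u_1},e^{u_2},e^{-u_2}),\qquad u\in\R^2 .
$$
A \emph{cell} is a pair $(X,u)\in\R^4\times\R^2$. It stands for the box with
center $X$ and side lengths $\ell(u)$. The separation of two cells is
$$
\Delta\big((X,u),(Y,v)\big)=\max_{1\le k\le4}
\frac{|X^k-Y^k|}{\max\{\ell^k(u),\ell^k(v)\}} .
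$$
Given $N_1>0$, we call the two cells \emph{compatible} if
\begin{equation}\label{eq:compatible}
 |u-v|_1\le N_1\log\Big(1+\Delta\big((X,u),(Y,v)\big)\Big),
\end{equation}
where $|u|_1=|u_1|+|u_2|$.

The following lemma resembles Kirszbraun's extension theorem \cite{Ki}, and like
that theorem it is proved by adding one point at a time. Here, however, the
right-hand side of \eqref{eq:compatible} depends on the values of the map that
is being extended.

\begin{lemma}\label{lem:extension}
Every non-empty family of pairwise compatible cells is contained in the graph of
a map $u:\R^4\to\R^2$ whose cells $(X,u(X))$ are pairwise compatible.
\end{lemma}

\begin{proof}
Compatible cells with the same center coincide. By Zorn's lemma it is therefore
enough to show the following: if the cells $(X_i,u_i)$ are pairwise compatible
and $Z\in\R^4$, then some cell $(Z,w)$ is compatible with all of them.

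Let $K_i$ be the set of $w$ for which $(Z,w)$ is compatible with $(X_i,u_i)$. It
contains $u_i$ and is closed. It is also bounded, because the separation is at
most $\max_k|Z^k-X_i^k|/\ell^k(u_i)$. By compactness we may assume that the
family is finite.

Suppose that $\bigcap_iK_i=\emptyset$. The functions
$$
\eta_i(w)=\frac{\operatorname{dist}(w,K_i)}{\sum_j\operatorname{dist}(w,K_j)}
$$
are then continuous. The map $w\mapsto\sum_i\eta_i(w)u_i$ sends the convex hull
of the $u_i$ into itself, so it has a fixed point $w$ by Brouwer's theorem. Let
$I=\{i:w\notin K_i\}$. Then the origin is a convex combination of the non-zero
vectors $u_i-w$, $i\in I$.

Two of these vectors lie in opposite closed quadrants. Otherwise, each of the
two pairs of opposite closed quadrants would contain a quadrant that is free of
these vectors. The two free quadrants are adjacent and form a closed half-plane.
All the vectors would lie in the complementary open half-plane, which is
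impossible.

So there are $i,j\in I$ such that each coordinate of $w$ lies between the
corresponding coordinates of $u_i$ and $u_j$. This has two consequences:
$$
|u_i-u_j|_1=|u_i-w|_1+|w-u_j|_1,\qquad
\ell^k(w)\le\max\{\ell^k(u_i),\ell^k(u_j)\}.
$$
Let $\Delta_i,\Delta_j$ be the separations of $(Z,w)$ from the cells $i$ and
$j$, and let $\Delta_{ij}$ be the separation of these two cells. The second
consequence implies $\Delta_{ij}\le\Delta_i+\Delta_j$. Since $w\notin K_i$ and
$w\notin K_j$, the first gives
$$
|u_i-u_j|_1>N_1\log(1+\Delta_i)+N_1\log(1+\Delta_j)\ge N_1\log(1+\Delta_{ij}).
$$
This contradicts the compatibility of the cells $i$ and $j$.
\end{proof}

Next we need a chain of neighboring cells in which any two members are well
separated. This is the case if, between any two of them, the chain passes
through a cell that is much longer than both in some coordinate direction. A
Weierstrass curve that spirals on all scales has this effect.

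\begin{lemma}\label{lem:curve}
Let $0<\theta<1$. There is a map $z:\Z\to\R^2$ with $z(0)=0$ and the following
properties.
\begin{enumerate}
\item[(a)] $|z(s)-z(t)|_1\le C|s-t|^\theta$ for all $s,t\in\Z$.
\item[(b)] $z_1(t)\le-2t^\theta$ for infinitely many $t>0$.
\item[(c)] Define $X_t\in\R^4$ by $X_0=0$ and $X_{t+1}-X_t=\ell(z(t))$. Then the
separation $\Delta_{st}$ of the cells $(X_s,z(s))$ and $(X_t,z(t))$ satisfies
$\log(1+\Delta_{st})\ge c|s-t|^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a positive multiple of $8$ with $2\pi/(Q^{1-\theta}-1)\le0.1$.
Identify $\R^2$ with $\mathbb C$ and set
$$
z(t)=\sum_{j\ge1}Q^{\theta j}\big(e^{2\pi it/Q^j}-1\big).
$$
The $j$-th term of $z(s)-z(t)$ is at most
$Q^{\theta j}\min\{2,2\pi|s-t|Q^{-j}\}$ in modulus. This gives the convergence
of the series and (a). All terms of $z(t)$ have non-positive real part, and for
$t=Q^j/2$ the $j$-th term equals $-2Q^{\theta j}$. This gives (b).

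For (c), let $s<t$. Choose signs $\epsilon_1,\epsilon_2\in\{\pm1\}$ with
$\epsilon_kz_k(t)\le\epsilon_kz_k(s)$ for $k=1,2$. Consider the coordinate
direction whose side length is $e^{\epsilon_ku_k}$. In this direction, the
component of $X_t-X_s$ is the sum of the positive numbers
$e^{\epsilon_kz_k(v)}$ over the integers $s\le v<t$. Therefore
\begin{equation}\label{eq:overshoot}
 \Delta_{st}\ge\exp\big(\epsilon_k(z_k(v)-z_k(s))\big)
 \qquad\text{for }k=1,2,\ \ s\le v<t .
\end{equation}
The choice $v=s$ shows that $\Delta_{st}\ge1$. This settles the case $t-s<Q$.

Now let $Q^j\le t-s<Q^{j+1}$ with $j\ge1$. Consider the times $v_p=s+pQ^j/8$ for
$p=0,\dots,7$. The terms of index less than $j$ take the same value at $v_p$ and
at $s$, because $Q^{j-1}$ divides $v_p-s$. The terms of index greater than $j$
change in total by at most
$$
\sum_{i>j}Q^{\theta i}\,2\pi Q^{j-i}=\frac{2\pi Q^{\theta j}}{Q^{1-\theta}-1}
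\le0.1\,Q^{\theta j}.
$$
With $\zeta=e^{2\pi is/Q^j}$ we thus have
$$
z(v_p)-z(s)=Q^{\theta j}\big(\zeta e^{i\pi p/4}-\zeta+\eta_p\big),
\qquad|\eta_p|\le0.1 .
$$
One of the two components of $\zeta$ satisfies $|\zeta_k|\le2^{-1/2}<0.71$. For
this $k$ we can choose $p$ such that
$\epsilon_k(\zeta e^{i\pi p/4})_k\ge\cos(\pi/8)>0.92$. By \eqref{eq:overshoot},
$$
\log\Delta_{st}\ge0.1\,Q^{\theta j}\ge0.1\,Q^{-\theta}(t-s)^\theta .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
Let $n=2$. By Lemma~\ref{lem:curve}(a) and (c), the cells $(X_t,z(t))$ are
pairwise compatible when $N_1$ is large enough. Let $u$ be the extension
provided by Lemma~\ref{lem:extension}, and define
\begin{equation}\label{eq:metric}
 q_X=e^{-2u_1(X)}dx_1^2+e^{2u_1(X)}d\xi_1^2+e^{-2u_2(X)}dx_2^2+e^{2u_2(X)}d\xi_2^2 .
\end{equation}
This metric is symplectic. The separation of $(X,u(X))$ and $(Y,u(Y))$ is at
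most $|X-Y|_X$. Hence \eqref{eq:compatible} shows that $u$ is continuous and
that
$$
(q_X/q_Y)^{\pm1}\le e^{2|u(X)-u(Y)|_1}\le(1+|X-Y|_X)^{2N_1}.
$$
So $q$ is a H\"ormander metric.

We have $|X_{t+1}-X_t|_{X_t}=2$, so the segment $[X_t,X_{t+1}]$ has length at
most $2\cdot3^{N_1}$. Thus $r(X_0,X_t)\le C|t|$. If $T$ is the first coordinate
vector, then $q_{X_t}(T)=e^{-2z_1(t)}$, and the claim follows from
Lemma~\ref{lem:curve}(b). For $n>2$ we add the Euclidean metric in the remaining
variables.
\end{proof}

By Theorem~\ref{th:main}(c), both the commutator characterization and the smooth
functional calculus fail for these metrics.

\subsection{The Functions That Operate for Every Metric}

\begin{theorem}\label{th:universal}
Let $f$ be a continuous function on $\R$. Then $f$ operates on $\Op S(1,g)$ for
every H\"ormander metric $g$ on $\R^{2n}$ if and only if
$$
f\in C^\infty(\R)\quad\text{when }n=1,\qquad\qquad
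f\in\bigcap_{s>1}\cG^s\quad\text{when }n\ge2 .
$$
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem~\ref{th:main}(a) and (b) and
Theorem~\ref{th:one}. For the necessity when $n=1$, take the Euclidean metric
and $a(x,\xi)=\lambda\sin x$ with $\lambda>0$. The symbol of $f(a^w)$ is
$f(\lambda\sin x)$, so $f$ is smooth.

Let $n\ge2$ and $0<\theta<1$. Let $q$ be the metric constructed for
Theorem~\ref{th:example}, with the gauge of Proposition~\ref{prop:gauge}. By
Lemma~\ref{lem:curve}(c),
\begin{equation}\label{eq:far}
 \omega(X_s,X_t)\ge c\,e^{c|s-t|^\theta}.
\end{equation}
Given $X\in W$, choose $t_0$ with
$\omega(X,X_{t_0})\le2\inf_t\omega(X,X_t)$. Then
$\omega(X_{t_0},X_t)\le2\omega(X,X_t)^2$. So \eqref{eq:far} shows that the
family $(X_t)$ is relatively separated.

Since $q$ is diagonal, we may take for $U_X$ a dilation followed by a
translation and a modulation. Let $h\in C_c^\infty(\R^n)$ have norm one and
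support in $\{0<x_1<1\}$. Then $\psi_t=U_{X_t}h$ is supported in
$\{X_t^1<x_1<X_{t+1}^1\}$, so these functions are orthonormal. Moreover,
$\omega(X_t,X_{t+1})$ is bounded. By Lemma~\ref{lem:packets}(a) and
Proposition~\ref{prop:order}(a), the self-adjoint operator
$$
A=\sum_{t\in\Z}\big(\ip{\cdot}{\psi_t}\psi_{t+1}+\ip{\cdot}{\psi_{t+1}}\psi_t\big)
$$
belongs to $\Op S(1,q)$. On the closed span of the $\psi_t$ it acts as the
matrix $J$ of the introduction.

Assume that $f$ operates on $\Op S(1,q)$, and let $\lambda>0$. By
\eqref{eq:laurent}, \eqref{eq:almostdiag} and \eqref{eq:far},
$$
\Big|\frac1{2\pi}\int_{-\pi}^\pi f(2\lambda\cos y)\,e^{-ity}\,dy\Big|
=|\ip{f(\lambda A)\psi_0}{\psi_t}|\le Ce^{-c|t|^\theta}.
$$
Hence $y\mapsto f(2\lambda\cos y)$ belongs to $\cG^{1/\theta}$, and $f$ is of
Gevrey order $1/\theta$ on $(-2\lambda,2\lambda)$. Since $\lambda$ and $\theta$
are arbitrary, the proof is complete.
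\end{proof}

\textbf{Discussion of the literature.} Bony \cite{Bo13} proved geodesic
temperance for the Beals--Fefferman metrics. For these, $g^\#$ is determined by
one scalar function. The metrics \eqref{eq:metric} involve two scalar functions,
so that his result does not extend even to all diagonal metrics.
Theorem~\ref{th:one} extends it in another direction, since it allows the axes
of the metric to rotate. Some authors define geodesic temperance with the
geodesic distance of $g^\sigma$, which is at least as large as $r$.
Theorems~\ref{th:one} and \ref{th:example} hold for this variant as well, the
latter because its metrics are symplectic.

The growth in Theorem~\ref{th:example} is the worst possible on the scale of
powers. Indeed, Proposition~\ref{prop:gauge}, applied to unit chains, gives
$$
(g_X/g_Y)^{\pm1}\le\exp\big(C(1+r(X,Y))^\beta\big)
$$
for every H\"ormander metric, with some $\beta<1$. Theorem~\ref{th:example}
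shows that no single $\beta<1$ works for all metrics.

Finally, Theorem~\ref{th:main}(c) concerns symplectic metrics. For a general
metric it shows, together with Lemma~\ref{lem:geom}(c), that $g$ is geodesically
temperate exactly when all smooth functions operate on $\Op S(1,g^\#)$. We do
not know whether a smooth functional calculus for the smaller algebra
$\Op S(1,g)$ already implies this.

\end{document}
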